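# A short proof of well-posedness for the nonlinear Schrödinger equation on a strip with non-homogeneous Dirichlet data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ran and Sun on local, unconditional and global well-posedness of the nonlinear Schrödinger equation on $\mathbb R\times(0,1)$. The core of the original proof is a long analysis of a boundary integral operator. We replace it by an explicit lift of the boundary data, estimated by Plancherel's theorem, the embedding $H^{1/2}(\mathbb R^2)\subset L^4$ and the mass identity. The proof also gives the whole subcritical range of powers and Lipschitz dependence on the data.

## 1. The theorem

Let $\Omega=\mathbb R_x\times(0,1)_y$, $L=i\partial_t+\Delta$ and $F(u)=\lambda|u|^{p-2}u$, with $\lambda\in\mathbb R$ and $p\ge3$. We study
$$Lu+F(u)=0,\qquad u(0)=\varphi,\qquad u|_{y=0}=h_1,\quad u|_{y=1}=h_2.\tag{1}$$
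As in [RS], the boundary datum $h=(h_1,h_2)$ is measured by
$$\|h\|_{\mathcal H^s}=\|\omega^{1/2}\Lambda^s\hat h\|_{L^2_{\tau,\xi}},\qquad \omega=1+|\tau|+|\xi|,\quad \Lambda=(1+|\tau|+\xi^2)^{1/2}.$$
Data on a finite time interval carry the restriction norm. The extension of least norm is a linear isometry, so we may assume that $h$ is defined for all $t$.

**Solutions.** A *solution* on $[0,T]$ is a function $u\in C([0,T];L^2)\cap(L^4\cap L^{2p-4})((0,T)\times\Omega)$ with $u(0)=\varphi$ and
$$i\frac d{dt}\int_\Omega u\zeta+\int_\Omega\big(u\Delta\zeta+F(u)\zeta\big)=\int_{\partial\Omega}h\,\partial_\nu\zeta\qquad(\zeta\in H^2\cap H^1_0).\tag{2}$$
Expanding in $\sin n\pi y$ turns (2) into the integral equation (2.5) of [RS]. For $u\in C([0,T];H^1)$, Green's formula shows that (2) is equivalent to the equation and boundary conditions in (1).

A solution is *strong* if it lies in $CH^2\cap C^1L^2$. For $s<2$, a *mild solution* is a limit in $C([0,T];H^s)$ of strong solutions whose data converge to $(\varphi,h)$ in $H^s\times\mathcal H^s$ [RS, Definition 1.2]. At low regularity, unconditional well-posedness in [RS] means well-posedness in the class of mild solutions, following [BSZ1].

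**Compatibility.** Write $s=2k+\sigma$, with $k$ an integer and $0\le\sigma<2$. The equation prescribes the time derivatives at $t=0$:
$$u_0=\varphi,\qquad u_{j+1}=i\Delta u_j+i\,\partial_t^jF\Big(\sum_{l\le j}\frac{t^l}{l!}u_l\Big)\Big|_{t=0}\quad(j<k).$$
The data are *compatible* if
$$d_j:=\frac{u_j-(1-y)\,\partial_t^jh_1|_{t=0}-y\,\partial_t^jh_2|_{t=0}}{\sqrt{y(1-y)}}\in L^2(\Omega)\qquad\text{whenever } s-2j\ge\tfrac12.$$
If $s-2j>\frac12$, then $u_j$ is Hölder continuous in $y$ with values in $L^2_x$. The condition then says that $u_j=\partial_t^jh|_{t=0}$ on $\partial\Omega$, as in [RS, Remark 1.6]. If $\sigma=\frac12$, a case that remark leaves unspecified, the condition on $d_k$ is the usual Lions–Magenes condition. In that case the distance between two data includes the $L^2$ distance between their functions $d_k$.

**Theorem.** *Consider the two ranges*

- *(low) $0\le s\le1$ and $(p-2)(1-s)<2$;*
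- *(high) $s>1$, and either $p$ is an even integer or $\lceil s\rceil\le p-1$.*

**(a)** *In both ranges, for every $\mu$ there is $T(\mu)>0$ such that compatible data with $\|\varphi\|_{H^s}+\|h\|_{\mathcal H^s}\le\mu$ have a unique solution on $[0,T]$. It lies in $C([0,T];H^s)$ and, in the low range, in $L^r(0,T;W^{s,r})$ for $2\le r\le4$. The solution map into these spaces is Lipschitz on bounded sets.*

**(b)** *The same holds for $(s,p)=(0,4)$ and small $\mu$. For arbitrary data it holds on a neighbourhood of the data, with $T$ depending on the data.*

**(c)** *If $s<2$, this solution is the unique mild solution. If $s\ge\frac12$ and $(p-2)(1-s)\le1$, in particular if $s\ge1$, it is the only function in $C([0,T];H^s)$ satisfying (2) and $u(0)=\varphi$.*

**(d)** *If $\lambda\le0$, or if $p=3$, the problem is globally well-posed in $H^1$ for compatible data with $h\in\mathcal H^1$ locally in time.*

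### Previous results and what is new

The best previous result for the strip, with the only proof I know of, is [RS, Theorem 1.4]. The interval is treated in [BSZ2], and half-spaces in [RSZ, A, FLL].

Part (i) of [RS, Theorem 1.4] assumes $p\le4$ for $s<\frac12$, and $(p-2)(1-s)\le1$ for $\frac12\le s\le1$. These cases lie in (a) and (b). Part (ii) is the high range of (a) together with (c), and part (iii) is (c). Part (iv) follows from (d), because $H^1_tL^2_x\cap L^2_tH^2_x\subset\mathcal H^1$.

Our statement makes two borderline cases precise. Section 8 shows that the statement would be false without these qualifications.

- When $\sigma=\frac12$, the topology on the data must include $d_k$.
- When $(s,p)=(0,4)$, a large $\mu$ alone does not in general determine $T$. Here [RS] appeals to the critical argument of [C], which also gives a data-dependent time. Neither [RS] nor this paper proves a time depending only on $\mu$ for large defocusing data at this point.

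The main simplification is Lemma 1. It replaces [RS, Proposition 3.4], whose proof splits the boundary operator into more than a dozen pieces and uses Bourgain spaces and series estimates from [BSZ2]. We need none of these. We then use one contraction for both ranges, and one Gronwall argument for both signs of $\lambda$. No lemma of [RS] or [BSZ1] is used. The larger low range, the Lipschitz dependence throughout the high range, and the larger class of boundary data in (d) are by-products.

Several ideas are borrowed. The half-plane solution formula is standard [RSZ, A]. Deriving space regularity from time regularity goes back to Kato [K] and Pecher [P], and is used on half-spaces in [A]. It matters here because odd reflection does not preserve $H^s$ for $s\ge\frac12$, a point passed over in [RS, Propositions 3.1 and 3.3]. The multiplier identities of Section 7 are those of [SB, RS].

## 2. Standard tools

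Put $Q=\mathbb R_t\times\Omega$. In expressions such as $H^\alpha L^2$ or $C_bH^s$, the first space refers to $t$. Facts about whole spaces transfer to the strip by a reflection extension $\mathcal E$ in $y$ of sufficiently high order.

**Parabolic Sobolev spaces** (see [G, Appendix], [KS]). For $s\ge0$ and $1<r<\infty$, let
$$P^s_r=L^r(\mathbb R;H^{s,r}(\Omega))\cap L^r(\Omega;H^{s/2,r}(\mathbb R)),$$
where $H^{s,r}$ is the Bessel potential space. These spaces form a complex interpolation scale in $s$. For integers $n$, the space $P^{2n}_r$ consists of the $u$ with $\partial_t^j\nabla^mu\in L^r(Q)$ for $2j+m\le2n$. The Sobolev and trace theorems give
$$P^s_r\subset L^q(Q)\ \text{ if } 0\le\tfrac4r-\tfrac4q<s,\qquad P^2_\rho\subset C_bL^2\cap L^4(Q)\ \text{ if }\tfrac43<\rho\le2.\tag{3}$$
For $2\le r\le4$ we have $P^s_2\cap P^s_4\subset L^rH^{s,r}\subset L^rW^{s,r}$, with either usual meaning of $W^{s,r}$.

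**The Dirichlet Laplacian** [LM]. The spaces $D^\sigma=\operatorname{Dom}(-\Delta_D)^{\sigma/2}$, $0\le\sigma\le2$, form an interpolation scale. For $\sigma<\frac12$ we have $D^\sigma=H^\sigma$. For $\sigma\ge\frac12$,
$$D^\sigma=\{g\in H^\sigma:\ g/\sqrt{y(1-y)}\in L^2\}.\tag{4}$$
The norm is equivalent to that of $H^\sigma$, except that for $\sigma=\frac12$ the weighted $L^2$ norm must be added. For $g\in D^2$, elliptic regularity gives
$$\|g\|_{H^{\alpha+2}}\lesssim\|\Delta g\|_{H^\alpha}\quad(\alpha\ge0),\qquad\|g\|_{W^{2,4}}\lesssim\|\Delta g\|_4+\|g\|_4.$$

**Product and chain rules** ([CW], [T1, Chapter 2], [T2, §13.3]). Let $\frac1r=\frac1{q_i}+\frac1{r_i}$, with $1<r,r_i<\infty$ and $1<q_i\le\infty$. For $\alpha\ge0$,
$$\|fg\|_{H^{\alpha,r}}\lesssim\|f\|_{q_1}\|g\|_{H^{\alpha,r_1}}+\|g\|_{q_2}\|f\|_{H^{\alpha,r_2}}.\tag{5}$$
Let $G(0)=0$. If $|G(z)-G(z')|\lesssim(|z|^\gamma+|z'|^\gamma)|z-z'|$ with $\gamma\ge0$, and $0\le\alpha\le1$, then
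$$\|G(w)\|_{H^{\alpha,r}}\lesssim\big\||w|^\gamma\big\|_{q_1}\|w\|_{H^{\alpha,r_1}}.\tag{6}$$
If $G\in W^{n,\infty}_{\rm loc}$ for an integer $n\ge1$, Moser's inequality (extended from smooth $G$ by mollification) reads
$$\|G(w)\|_{H^n}\le C(\|w\|_\infty)\|w\|_{H^n}.\tag{7}$$

**The dispersive estimate.** Like [RS], we use the estimate of Takaoka and Tzvetkov [TT] for the cylinder: $\|e^{it\Delta}\psi\|_{L^4(I\times\mathbb R\times\mathbb T)}\le C_I\|\psi\|_{L^2(\mathbb R\times\mathbb T)}$ for bounded intervals $I$. Put
$$U\psi=e^{it\Delta_D}\psi,\qquad \mathcal If=i\int_0^te^{i(t-t')\Delta_D}f(t')\,dt',\qquad S(I)=C(I;L^2)\cap L^4(I\times\Omega).$$
For $0\in I\subset[-2,2]$ and $\frac43\le\rho\le2$,
$$\|U\psi\|_{S(I)}\lesssim\|\psi\|_2,\qquad\|\mathcal If\|_{S(I)}\lesssim|I|^{\frac32-\frac2\rho}\|f\|_{L^\rho(I\times\Omega)}.\tag{8}$$
The first bound follows by odd reflection. The second follows from it by duality and the Christ–Kiselev lemma [CK] for $\rho=\frac43$, by Minkowski's inequality for $\rho=2$, and by interpolation in between.

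## 3. The lift

For a scalar function $g(t,x)$, define $w=w[g]$ on $Q$ by
$$\hat w(\tau,\xi,y)=e^{-y\kappa}\hat g(\tau,\xi),\qquad\kappa=\sqrt{\tau+\xi^2}\in[0,\infty)\cup i[0,\infty).$$
Then $Lw=0$ and $w|_{y=0}=g$. The lift of $h$ is
$$K=(1-y)\,w[h_1](t,x,y)+y\,w[h_2](t,x,1-y).$$
It equals $h$ on $\partial\Omega$, and $\partial_t^jK$ is the lift of $\partial_t^jh$.

**Lemma 1.** *For every $s\ge0$,*
$$\|K\|_{C_bH^s\cap P^s_2\cap P^s_4}+\|LK\|_{P^s_2}\lesssim\|h\|_{\mathcal H^s}.$$

*Proof.* Since $L((1-y)w)=-2w_y$, it suffices to bound $w$ in the first norm and $w_y$ in the second. By density we may assume $\hat g\in C_c^\infty$, so that $w\in H^\infty(Q)$.

Let $s=0$. We have $|e^{-y\kappa}|\le1$ and $\mathcal H^0=H^{1/2}(\mathbb R^2)\subset L^2\cap L^4$. Hence
$$\sup_y\|w(\cdot,\cdot,y)\|_{L^2\cap L^4}\lesssim\|g\|_{\mathcal H^0}.$$

Next,
$$\int_0^1|\kappa e^{-y\kappa}|^2\,dy\le\omega,$$
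because the integral is at most $\kappa/2$ when $\kappa$ is real, and equals $|\kappa|^2\le|\tau|$ otherwise. Hence $\|w_y\|_{L^2(Q)}\lesssim\|g\|_{\mathcal H^0}$.

Finally, integrate $\frac d{dt}\|w\|_2^2=-2\operatorname{Im}\int_{\partial\Omega}\bar w\,\partial_\nu w$ from $-\infty$. Since $\langle\xi\rangle\le\omega$ and $|\kappa|^2/\langle\xi\rangle\le\omega$,
$$\sup_t\|w(t)\|_2^2\le2\sum_{y=0,1}\|\langle\partial_x\rangle^{1/2}w\|_{L^2_{t,x}}\|\langle\partial_x\rangle^{-1/2}w_y\|_{L^2_{t,x}}\lesssim\|g\|_{\mathcal H^0}^2.$$

This proves the case $s=0$. Applying $\partial_t$, $\partial_x$ or $\partial_y$ to $w$ multiplies $\hat g$ by a factor bounded by $\Lambda^2$, $\Lambda$ or $\Lambda$ respectively. This gives all even integers $s$, and interpolation gives the rest. ∎

We record one further bound. Since $|e^{-y\kappa}-1|\lesssim(y\Lambda)^{1/4}$ and $\mathcal H^{1/4}\subset H^{5/8}_tL^2_x\subset C_bL^2_x$,
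$$\|w(0,\cdot,y)-g(0,\cdot)\|_{L^2_x}\lesssim y^{1/4}\|g\|_{\mathcal H^{1/2}}.\tag{9}$$

Green's formula for $K$ extends by density to $h\in\mathcal H^0$. Subtracting it from (2) shows that (2), together with $u(0)=\varphi$, is equivalent to
$$u=K+U(\varphi-K(0))+\mathcal I\big(LK+F(u)\big).\tag{10}$$

**Lemma 2 (stability and uniqueness).** *Two solutions on $[0,T]$ satisfy*
$$\|u-\tilde u\|_{S([0,T])}\le C\big(\|\varphi-\tilde\varphi\|_2+\|h-\tilde h\|_{\mathcal H^0}\big),$$
*where $C$ depends only on $T$ and on bounds for their $L^{2p-4}$ norms.*

*Proof.* On any time interval, Hölder's inequality in space-time gives
$$\|F(u)-F(\tilde u)\|_{4/3}\lesssim(\|u\|_{2p-4}+\|\tilde u\|_{2p-4})^{p-2}\|u-\tilde u\|_4.\tag{11}$$
Split $[0,T]$ into intervals of length at most $1$ on which the first factor is small. On each in turn, apply (8) and Lemma 1 to (10), and absorb the nonlinear term. ∎

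## 4. One linear and one nonlinear estimate

In the **low range**, fix $q$ with $2(p-2)<q\le4(p-2)$ and $q(1-s)<4$. Define $\rho\in(\frac43,2]$ by $\frac1\rho=\frac14+\frac{p-2}q$, and set
$$X=C_bH^s\cap P^s_2\cap P^s_4,\qquad Y=P^s_\rho.$$
In the **high range**, set $q=\infty$ and
$$X=C_bH^s\cap P^s_2,\qquad Y=L^2H^{s-1}\cap H^{s/2}L^2\supset P^s_2.$$
In both ranges $X\subset L^q(Q)$, by (3) or because $H^s\subset L^\infty$.

If $k\ge1$, there is $\varepsilon>0$ such that
$$\partial_t^j:Y\to C^\varepsilon(\mathbb R;H^{s-2j-2})\quad\text{is bounded for }j<k.\tag{12}$$
Indeed, let $\beta=\frac s{s-1}(j+\frac12)>j+\frac12$. Young's inequality gives $\langle\tau\rangle^\beta N^{s-2j-2}\le\langle\tau\rangle^{s/2}+N^{s-1}$ for $N\ge1$. Thus $Y\subset H^\beta H^{s-2j-2}$, and Sobolev embedding in $t$ gives (12).

Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\eta_T(t)=\eta(t/T)$ for $0<T\le1$.

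**Lemma 3.** *Let $\psi_0\in H^s$ and $f\in Y+P^s_2$, and put $\psi_{j+1}=i\Delta\psi_j+i\partial_t^jf(0)$ for $j<k$. Suppose that $\psi_j\in D^2$ for $j<k$ and $\psi_k\in D^\sigma$. Then $v=U\psi_0+\mathcal If$ takes values in $D^{\min(s,2)}$, satisfies $\partial_t^jv(0)=\psi_j$ for $j\le k$, and*
$$\|\eta v\|_X\lesssim\|\psi_k\|_{D^\sigma}+\|f\|_{Y+P_2^s}.\tag{13}$$
*There is also $\varepsilon>0$ such that, if $f\in Y$ and $\partial_t^jf(0)=0$ for $j<k$, then*
$$\|\eta_T\mathcal If\|_X\lesssim T^\varepsilon\|f\|_Y.\tag{14}$$

*Proof.* We use two elementary facts. First, if $\psi_0\in D^2$ and $f\in H^1L^2$, differentiating Duhamel's formula gives $v\in CD^2\cap C^1L^2$ and
$$v_t=U(i\Delta\psi_0+if(0))+\mathcal If_t,\qquad\Delta v=-iv_t-f.\tag{15}$$
Second, if $\partial_t^jv(0)=0$ for $j<n$, Poincaré's inequality in $t$ gives, uniformly in $T$,
$$\|\eta_Tv\|_{W^{n,r}L^r}\lesssim\|\partial_t^nv\|_{L^r((-2T,2T)\times\Omega)}.\tag{16}$$

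*Low range.* Here $k=0$. Keep $\rho$ fixed and regard $X$ and $Y$ as scales in $s\in[0,2]$, with $C_bD^s$ in place of $C_bH^s$.

At $s=0$, both bounds follow from (8), with $\varepsilon=\frac32-\frac2\rho>0$.

At $s=2$, we have $f_t\in L^\rho$, and $f\in C_bL^2\cap L^4$ by (3). The identities (15) persist by density. So (8) bounds $v$ and $v_t$, and hence $\Delta v$, in $S([-2,2])$. Elliptic regularity and (16) give both bounds, with $\varepsilon=0$.

Now interpolate. The choice $\rho=2$ covers forcing terms in $P^s_2$.

*High range.* Applying (15) $k$ times gives $v_j:=\partial_t^jv=U\psi_j+\mathcal I\partial_t^jf$ for $j\le k$. For $j<k$ it also gives $v_j\in CD^2$ and $\Delta v_j=-iv_{j+1}-\partial_t^jf$. By elliptic regularity and downward induction on $j$,
$$\sum_{j\le k}\|v_j(t)\|_{H^{s-2j}}\lesssim\|v_k(t)\|_{D^\sigma}+\sum_{j<k}\|\partial_t^jf(t)\|_{H^{s-2j-2}}.\tag{17}$$
The same induction carries continuity in $t$ from the right side to the left.

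Let $J=\int_0^t$ and $g=\partial_t^kf\in H^{\sigma/2}L^2$. Then
$$\|\mathcal Ig\|_{C([-2T,2T];D^\sigma)}+\|\eta_TJ^k\mathcal Ig\|_{H^{k+\sigma/2}L^2}\lesssim T^{(2-\sigma)/4}\|g\|_{H^{\sigma/2}L^2}.\tag{18}$$
For $\sigma=0$ this follows from unitarity and (16). For $\sigma=2$ it follows from (15) and (16). The other values follow by interpolation. In the same way,
$$\|U\psi_k\|_{C_bD^\sigma}+\|\eta J^kU\psi_k\|_{H^{k+\sigma/2}L^2}\lesssim\|\psi_k\|_{D^\sigma}.$$

Now (17) and (12) bound $\eta v$ in $C_bH^s\cap L^2H^s$. Taylor's formula $v=\sum_{j<k}t^j\psi_j/j!+J^kv_k$ bounds it in $H^{s/2}L^2$. This proves (13).

In (14) all $\psi_j$ vanish. By (12), the last sum in (17) is $O(T^\varepsilon\|f\|_Y)$ for $|t|\le2T$. Since $\sigma<2$, (17) and (18) give (14). ∎

**Lemma 4.** *If $u,v\in X$ have $L^q(Q)$ norms at most $R$, then*
$$\|F(u)-F(v)\|_Y\le C_R\Big(\|u-v\|_X+(\|u\|_X+\|v\|_X)\|u-v\|_{L^q(Q)}\Big).$$

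*Proof.* Let $G=F'$ be the real derivative, $g=u-v$ and $w=v+\theta g$. Then $F(u)-F(v)=\int_0^1G(w)g\,d\theta$, so it suffices to estimate $G(w)g$.

In the low range, (5) and (6) with $\gamma=p-3$ give, for $0\le\alpha\le1$,
$$\|G(w)g\|_{H^{\alpha,\rho}}\lesssim\|w\|_q^{p-2}\|g\|_{H^{\alpha,4}}+\|w\|_q^{p-3}\|w\|_{H^{\alpha,4}}\|g\|_q.$$
Apply this in $(x,y)$ with $\alpha=s$, and in $t$ with $\alpha=s/2$. Then use Hölder's inequality in the remaining variables.

In the high range, put $n=\lceil s\rceil-1\ge1$. The hypothesis on $p$ gives $G\in W^{n,\infty}_{\rm loc}$. Inequality (7) then holds in $H^\alpha$ for all $0\le\alpha\le n$, by the usual nonlinear interpolation argument. Indeed, for inhomogeneous Littlewood–Paley projections $\Pi_N$ and constants depending on $\|w\|_\infty$,
$$\|\Pi_NG(w)\|_2\lesssim\|w-\Pi_{\le N}w\|_2+N^{-n}\|G(\Pi_{\le N}w)\|_{H^n}\lesssim\sum_M\min\{1,(M/N)^n\}\|\Pi_Mw\|_2.$$
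Schur's test gives the claim for $0<\alpha<n$, and the case $\alpha=0$ is immediate. With (5) we get
$$\|G(w)g\|_{H^\alpha}\le C_R\big(\|g\|_{H^\alpha}+\|w\|_{H^\alpha}\|g\|_\infty\big).$$
Apply this in $(x,y)$ with $\alpha=s-1\le n$, and in $t$ with $\alpha=s/2\le n$. ∎

## 5. Proof of (a) and (b)

Uniqueness is Lemma 2.

**Step 1: the initial derivatives.** If $s<2$, put $a=0$. If $s\ge2$, suppose inductively that $u_l\in H^{s-2l}$ for $l\le j$, where $j<k$. Put
$$a_j=\sum_{l\le j}\frac{t^l}{l!}\,\eta\big(t(1-\Delta_{\mathbb R^2})\big)\mathcal Eu_l\Big|_\Omega.$$
Then $\partial_t^la_j(0)=u_l$ for $l\le j$, and Plancherel's theorem gives $\|a_j\|_X\lesssim\sum_{l\le j}\|u_l\|_{H^{s-2l}}$. By the chain rule,
$$u_{j+1}=i\Delta u_j+i\partial_t^jF(a_j)(0),$$
which lies in $H^{s-2j-2}$ by Lemma 4 and (12). The chain rule applies because elements of $X$ are $C^{k-1}$ in $t$ for almost every $(x,y)$.

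Thus $u_j\in H^{s-2j}$ for $j\le k$ and $a:=a_{k-1}\in X$ are Lipschitz functions of $\varphi$ on bounded sets.

**Step 2: the linear part.** Apply Lemma 3 with $\psi_0=\varphi-K(0)$ and $f=LK+F(a)$. Its recursion gives $\psi_j=u_j-\partial_t^jK(0)\in H^{s-2j}$. By (9), whenever $s-2j\ge\frac12$,
$$\big\|\psi_j/\sqrt{y(1-y)}-d_j\big\|_2\lesssim\|h\|_{\mathcal H^s}.$$
So by (4), compatibility is exactly the hypothesis of Lemma 3. Therefore
$$z:=K+\eta\,\big(U\psi_0+\mathcal I(LK+F(a))\big)$$
belongs to $X$, satisfies $\partial_t^jz(0)=u_j$ for $j<k$, and is a Lipschitz function of the data on bounded sets. If $\sigma\ne\frac12$, then $\|z\|_X\le C(\mu)$.

**Step 3: the contraction.** Suppose $\sigma\neq\frac12$. On the nonempty closed set
$$B=\{u\in X:\ \|u-z\|_X\le1,\ \ \partial_t^ju(0)=u_j\text{ for }j<k\}$$
define
$$\Phi(u)=z+\eta_T\,\mathcal I\big(F(u)-F(a)\big).$$
For $u\in B$, the time derivatives of $F(u)-F(a)$ of order less than $k$ vanish at $t=0$. So $\Phi(u)$ has the required initial derivatives. By (14) and Lemma 4,
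$$\|\Phi(u)-z\|_X\le C(\mu)T^\varepsilon,\qquad\|\Phi(u)-\Phi(v)\|_X\le C(\mu)T^\varepsilon\|u-v\|_X.$$
For small $T=T(\mu)$ there is a fixed point $u\in X\subset L^2\cap L^4\cap L^q$. It satisfies (10) on $[0,T]$, so it is a solution. For two data, the same estimates give
$$\|u-\tilde u\|_X\le\|z-\tilde z\|_X+\tfrac12\big(\|u-\tilde u\|_X+\|a-\tilde a\|_X\big),$$
which proves Lipschitz dependence.

If $\sigma=\frac12$, let $X',Y'$ be the spaces for a slightly smaller $s$, with the same $k$ and $q$. Then $\|z\|_{X'}\le C(\mu)$. Renorm $X$ by $\|\cdot\|_{X'}+\delta\|\cdot\|_X$, and $Y$ likewise, with $0<\delta\le(1+\|z\|_X)^{-1}$. In these norms, (14), Lemma 4 and the embedding $X\subset L^q$ hold uniformly in $\delta$. The argument above then applies unchanged, and $T$ again depends only on $\mu$.

This proves (a). In all cases we have also obtained
$$\|u\|_{L^{2p-4}}\le C(\mu),\qquad u(t)-K(t)\in D^{\min(s,2)}.\tag{19}$$

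**Proof of (b).** Take $a=0$. By Lemma 1 and (8), $z\in S([0,1])$ is a bounded linear function of the data. By (8) and (11), the map $u\mapsto z+\mathcal IF(u)$ is a contraction of a small ball of $L^4((0,T)\times\Omega)$ as soon as $\|z\|_{L^4((0,T)\times\Omega)}$ is below a fixed constant. This holds with $T=1$ for small $\mu$. For any given data it holds for small $T$, and then also for nearby data. Lemma 2 gives Lipschitz dependence. ∎

## 6. Proof of (c)

If $s\ge\frac12$ and $(p-2)(1-s)\le1$, then $H^s\subset L^4\cap L^{2p-4}$. So Lemma 2 proves the second assertion of (c). For the first we need persistence of regularity.

**Lemma 5.** *Let $0\le s<2$ and $(p-2)(1-s)\le2$. A solution $u\in C([0,T];H^s)$ with $h\in\mathcal H^2$ and $\varphi-K(0)\in D^2$ is strong on $[0,T]$.*

*Proof.* By (a) with $s=2$ and by uniqueness, $u$ is strong initially and stays strong as long as $\|u(t)\|_{H^2}$ is bounded.

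Lemma 2, applied to $u(\cdot+\theta)$ and $u$, gives
$$\|u(t+\theta)-u(t)\|_2\le C\big(\|u(\theta)-\varphi\|_2+\|h(\cdot+\theta)-h\|_{\mathcal H^0}\big)\le C\theta.$$
Thus $u_t$ is bounded in $L^2$. Elliptic regularity for $u-K$ gives
$$\|u(t)\|_{H^2}\le C+C\|u(t)\|_{2p-2}^{p-1}.$$

The embedding $H^{(p-2)/(p-1)}\subset L^{2p-2}$, interpolation and the assumption on $p$ give
$$\|g\|_{2p-2}^{p-1}\lesssim\|g\|_{H^s}^{p-2}\|g\|_{H^2}.$$
The set $u([0,T])$ is compact in $H^s$. So for any $\delta>0$ we can write $u(t)=g+g'$, where $\|g\|_{H^s}\le\delta$ and $g'$ belongs to a fixed finite subset of $H^2$. Hence
$$\|u(t)\|_{H^2}\le C_\delta+C\delta^{p-2}\|u(t)\|_{H^2}.$$
A small $\delta$ gives the required bound. ∎

Now let $s<2$, and use the time $T(\mu+1)$ in (a). Choose $h^n\in\mathcal H^2$ converging to $h$ in $\mathcal H^s$, with lifts $K^n$. Choose $\psi^n\in D^2$ converging to $\varphi-K(0)$ in $D^s$, and put $\varphi^n=\psi^n+K^n(0)$. The solutions with data $(\varphi^n,h^n)$ converge to $u$ in $C([0,T];H^s)$ by (a) or (b). They are strong by Lemma 5. So $u$ is a mild solution.

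Conversely, let $u^n$ be any strong solutions whose data converge to $(\varphi,h)$ in $H^s\times\mathcal H^s$. Their data are compatible, because $u^n(0)\in H^2$ has trace $h^n|_{t=0}$. By uniqueness, for large $n$ they are the solutions constructed in Section 5. They are therefore bounded in $L^{2p-4}$, by (19) or by the proof of (b). Lemma 2 gives $u^n\to u$ in $C([0,T];L^2)$. So $u$ is the only mild solution. ∎

## 7. Proof of (d)

Fix $T_0>0$. After a cutoff in time we may assume $h\in\mathcal H^1\subset H^1(\mathbb R^2)\subset L^p(\mathbb R^2)$. Constants below depend only on $\lambda$, $p$, $T_0$ and bounds for $\|\varphi\|_{H^1}$ and $\|h\|_{\mathcal H^1}$.

Let $u$ be a strong solution on $[0,T]\subset[0,T_0]$. With $m=2y-1$, put
$$M=\|u\|_2^2,\qquad E=\|\nabla u\|_2^2-\tfrac{2\lambda}p\|u\|_p^p,\qquad P=\operatorname{Im}\int_\Omega m\,\bar uu_y.$$
Then
$$M'=-2\operatorname{Im}\int_{\partial\Omega}\bar h\,\partial_\nu u,\qquad E'=2\operatorname{Re}\int_{\partial\Omega}\bar h_t\,\partial_\nu u,$$
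$$P'=\operatorname{Im}\int_{\partial\Omega}\bar hh_t-2\operatorname{Re}\int_\Omega(\Delta u+F(u))(m\bar u_y+\bar u).$$
To justify these, mollify $u$ in $t$, integrate by parts in space, pass to the limit, and then substitute $u_t=i(\Delta u+F(u))$. One more integration by parts gives
$$\begin{aligned}P'+\int_{\partial\Omega}|\partial_\nu u|^2={}&4\|u_y\|_2^2-2\lambda\big(1-\tfrac2p\big)\|u\|_p^p\\&+\int_{\partial\Omega}\Big(|h_x|^2-\tfrac{2\lambda}p|h|^p-2\operatorname{Re}(\bar h\,\partial_\nu u)+\operatorname{Im}(\bar hh_t)\Big).\end{aligned}\tag{20}$$

We control everything by the single quantity
$$b(t)=1+\int_0^t\!\int_{\partial\Omega}|\partial_\nu u|^2.$$
The first two identities give $M\le Cb^{1/2}$ and $E\le Cb^{1/2}$. It follows that
$$\|u\|_{H^1}^2+|\lambda|\,\|u\|_p^p\le Cb.\tag{21}$$
For $\lambda\le0$ this is immediate. For $p=3$, use the Gagliardo–Nirenberg inequality $\|u\|_3^3\lesssim M\|u\|_{H^1}\le Cb^{1/2}\|u\|_{H^1}$.

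Hence $|P|\le M^{1/2}\|u\|_{H^1}\le Cb^{3/4}$. Integrating (20) gives
$$b(t)\le Cb(t)^{3/4}+C\int_0^tb.$$
Young's and Gronwall's inequalities give $b\le C$. By (21), $\|u(t)\|_{H^1}\le C$.

For general data, take the approximations $(\varphi^n,h^n)$ of Section 6 with $s=1$. By Lemma 5, their solutions are strong as long as they exist in $CH^1$, so they obey this bound uniformly in $n$. By (19), compatibility holds at every time. Thus (a) extends them to $[0,T_0]$ in a fixed number of steps. The Lipschitz estimate, applied on each step, shows that they converge in $C([0,T_0];H^1)$. The limit is the required solution, and it is a Lipschitz function of the data on bounded sets. ∎

## 8. The two borderline qualifications are necessary

**The case $s=2k+\frac12$.** Let $\lambda=0$, $h=0$ and $\varphi=\phi(x)g(y)$, where $\phi\in C_c^\infty(\mathbb R)$ is fixed and nonzero, and $g=\sum c_n\sin n\pi y\in C_c^\infty(0,1)$. For nonzero $0\le\chi\in C_c^\infty(0,T)$,
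$$\int\chi(t)\Big\|\sum c_ne^{-i\pi^2n^2t}\sin n\pi y\Big\|_{H^s(0,1)}^2dt\ge c\sum n^{2s}|c_n|^2-C\sum|c_n|^2.$$
Indeed, $\|\sin n\pi y\|_{H^s}\approx n^s$, and each off-diagonal term contains a factor $\hat\chi(\pi^2(n^2-n'^2))$, which decays rapidly in $n+n'$.

The first sum on the right controls $\int_0^1|g^{(2k)}|^2\frac{dy}{y(1-y)}$. This integral is not bounded by a multiple of $\|g\|_{H^s}^2$ on $C_c^\infty(0,1)$ [LM, Chapter 1, §11]. So without the term $d_k$, the solution map is discontinuous even on smooth compactly supported data.

**The case $(s,p)=(0,4)$.** Let $\lambda>0$ and $h=0$. Choose a real $\phi\in C_c^\infty(\mathbb R^2)$ with energy $E(\phi)<0$, and for small $\delta$ put
$$\varphi_\delta=\delta^{-1}\phi\big(x/\delta,(y-\tfrac12)/\delta\big).$$
The solution is strong by Lemma 5. Let $V=\int_\Omega(x^2+(y-\frac12)^2)|u|^2$. The virial inequality for star-shaped domains [Kav] gives
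$$V''\le8E(\varphi_\delta)=8\delta^{-2}E(\phi).$$
Since $V\ge0$, $V(0)=O(\delta^2)$ and $V'(0)=0$, the lifespan is $O(\delta^2)$. But $\|\varphi_\delta\|_2$ does not depend on $\delta$, so no existence time depending only on $\mu$ is possible.
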